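# Arithmetically Cohen–Macaulay bundles of every rank on a smooth cubic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faenzi classified the minimal free resolutions, Chern classes and families of indecomposable arithmetically Cohen–Macaulay (aCM) bundles of rank 2 on a smooth cubic surface. We treat arbitrary rank. We determine all Betti tables of indecomposable aCM bundles, and all pairs (Betti table, Chern classes) of aCM bundles. We also decide which Chern classes belong to stable aCM bundles, and describe their moduli and general resolution.

## 1. Introduction

Let $X=\{f=0\}\subset\mathbb P^3$ be a smooth complex cubic surface with hyperplane class $H=-K_X$. The letters $L,C,T$ denote classes of lines, conics and twisted cubics on $X$. A sheaf of rank $r$ and first Chern class $c$ has degree $d=c\cdot H$ and slope $\mu=d/r$. Stability means slope stability unless stated otherwise.

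A bundle $E$ is *aCM* if $H^1(E(t))=0$ for all $t$. It then has a minimal resolution
$$0\to\bigoplus_i\mathcal O_{\mathbb P^3}(-i)^{b_i}\to\bigoplus_i\mathcal O_{\mathbb P^3}(-i)^{a_i}\to E\to0 .$$
We record its Betti table, without loss of information, in the *Betti polynomial*
$$\beta_E(z)=\sum_i a_iz^{2i}+\sum_i b_iz^{2i-3}.$$

### Previous results

Faenzi [F] classified the aCM bundles of ranks 1 and 2. Up to twist, the indecomposable ones of rank 2 have 8 possible resolutions and fall into 12 types.

In higher rank, Casanellas and Hartshorne [CH1, CH2] settled the case of *Ulrich* bundles, that is, the single table $a_0=b_1=3r$. They determined the Chern classes of Ulrich bundles and of stable Ulrich bundles, and described the moduli spaces. See [CKM] for other del Pezzo surfaces. Further families of aCM bundles are constructed in [PT] and [FMS]. The latter paper shows that $X$ remains of wild representation type after the Ulrich bundles are removed.

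One dimension lower, Pavlov [P] found all Betti tables for a smooth plane cubic, where Atiyah's classification is available. To my knowledge, no classification of the resolutions or Chern classes of non-Ulrich aCM bundles on $X$ was known in any rank $r\ge3$.

### Basic bundles

The class $2H-T$ is again a twisted cubic class, so $\mathcal O(2H-T)$ is presented by a $3\times3$ matrix of linear forms with determinant $f$. Let $U_T$ be the cokernel of the adjugate matrix $\mathcal O_{\mathbb P^3}(-2)^3\to\mathcal O_{\mathbb P^3}^3$. It is an aCM bundle of rank 2 with $c_1=T$.

We define the *basic bundles of type* $j\in\mathbb Z$ by the following table and the rule that twisting by $\mathcal O(-1)$ raises the type by 4. The resolutions are those of [F, §§3–4].

| type $j$ | bundle | (rank, degree) $=(r_j,d_j)$ | $a_0,\ a_1,\ b_1,\ b_2$ |
|---|---|---|---|
| $-1$ | $\mathcal O(T)$ | $(1,3)$ | $3,0,3,0$ |
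| $0$ | $\mathcal O(C)$ | $(1,2)$ | $2,0,1,1$ |
| $1$ | $U_T$ | $(2,3)$ | $3,0,0,3$ |
| $2$ | $\mathcal O(L)$ | $(1,1)$ | $1,1,0,2$ |
| $3$ | $\mathcal O(T-H)$ | $(1,0)$ | $0,3,0,3$ |

The slope decreases strictly with $j$. The Betti polynomial $B_j$ of type $j$ is given by
$$B_{2n}=z^{n-1}(1+z)^2,\qquad B_{2n+1}=3z^n(1+z).$$

### Resolutions

**Theorem A.** *For a nonzero $\beta\in\mathbb Z[z^{\pm1}]$ the following are equivalent.*

1. *$\beta=\beta_E$ for an indecomposable aCM bundle $E$ not of the form $\mathcal O(t)$.*
2. *$\beta=B_{j_1}+\dots+B_{j_k}$ with $0\le j_{i+1}-j_i\le2$ for all $i$.*
3. *$\beta=(1+z)\gamma$, where $\gamma=\sum_{n=n_-}^{n_+}\gamma_nz^n$ has $\gamma_{n_-},\gamma_{n_+}>0$ and $\gamma(-1)\equiv0\pmod 3$, and for each $n_-<n<n_+$ either*
$$\gamma_n\ge3,\qquad\text{or}\qquad \gamma_n=2\ \text{ and }\ \gamma_{n-1}-\gamma_{n-2}+\gamma_{n-3}-\cdots\equiv1\pmod3 .$$

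*The expression in (2) can be chosen, in exactly one way, so that no even index occurs more than twice.*

Counting these normal forms gives, up to twist, $8$ tables in rank 2 (Faenzi's list), $18$ in rank 3 and $44$ in rank 4. If we write $T,C,U,L$ for $j\equiv-1,0,1,2\pmod4$, the rank 3 tables are
$$\begin{gathered}TTT,\ TTC,\ TCC,\ CCL,\ CLL,\ LLT,\ LTT,\ LLC,\ LCC,\\ TCL,\ CLT,\ CLC,\ LTC,\ LCL,\ TU,\ CU,\ UL,\ UT.\end{gathered}$$

**Corollary.** *The degrees of the minimal generators of an indecomposable aCM bundle of rank $r$ differ by at most $\lceil r/2\rceil$. This is sharp for every $r$.*

Indeed, twist so that $-1\le j_1\le2$. Then the lowest degree is $0$. The highest is $\lfloor (j_k+2)/4\rfloor$, and $j_k\le2r$. The sequence $2,4,\dots,2r$ attains the bound.

### Chern classes

The lattice $\Lambda=H^\perp\subset\operatorname{Pic}X$, with the form $\langle x,y\rangle=-x\cdot y$, is the root lattice $E_6$. Put
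$$\alpha(c)=c-\tfrac13(c\cdot H)H,\qquad \alpha(E)=\alpha(c_1(E)).$$
In Bourbaki's numbering, the vectors $\alpha(L)$, $\alpha(C)$, $\alpha(T)$ form the Weyl orbits of the fundamental weights $\omega_1,\omega_6,\omega_2$ respectively. Accordingly, set $\lambda_j=\omega_1$ for $j\equiv2\pmod 4$, $\lambda_j=\omega_6$ for $j\equiv0\pmod4$, and $\lambda_j=\omega_2$ for odd $j$.

Write $\alpha^+$ for the dominant Weyl conjugate of $\alpha$. Write $\le$ for comparison of all coordinates in the basis of simple roots.

**Theorem B.** *Every aCM bundle on $X$ has the same Betti table and Chern classes as some direct sum of basic bundles and line bundles $\mathcal O(t)$.*

*Explicitly, there is an aCM bundle with Betti polynomial $\beta$ and $c_1=c$ if and only if there are integers $s_i,m_j\ge0$, almost all zero, such that*
$$\beta=\sum s_iz^{2i}(1+z^3)+\sum m_jB_j,\qquad c\cdot H=\sum m_jd_j-3\sum is_i,\qquad \alpha(c)^+\le\sum m_j\lambda_j,$$
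*and $\alpha(c)\neq0$ in case $\sum m_j=1$.*

The rank and $c_2$ are determined by $\beta$ and $c$ through Riemann–Roch. For Ulrich bundles, Theorem B is the result of [CH2] that $c_1$ is a sum of twisted cubics.

### Stable bundles

A *class* is a pair $v=(r,c)\in\mathbb Z\oplus\operatorname{Pic}X$ with $r\ge1$ and $0\le d\le3r$, where $d=c\cdot H$. Every bundle has a twist in this range. For two classes put
$$\chi(v,v')=r(d'-r')-c\cdot c' .$$
Define a set $\mathfrak E$ of classes by induction on the rank: $v\in\mathfrak E$ if $\chi(v,v)=1$ and
$$\min\{\chi(e,v),\chi(v,e)\}\le0\quad\text{for all }e\in\mathfrak E\text{ of smaller rank than }v.\tag{$*$}$$
This set is finite in each rank, because $\chi(v,v)=|\alpha(c)|^2-(r^2-rd+d^2/3)$.

**Theorem C.** *Let $v=(r,c)$ be a class with $r\ge2$. A stable aCM bundle of rank $r$ with $c_1=c$ exists if and only if $\chi(v,v)\le1$, condition $(*)$ holds, and $v$ is primitive in case $\chi(v,v)=0$.*

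*These bundles have $c_2=r+(c^2-d)/2$. They form a smooth irreducible moduli space of dimension $c^2-rd+r^2+1$. Unless $v=(2,H)$, the general one has resolution*
$$0\to\mathcal O_{\mathbb P^3}(-1)^{\max(0,2d-3r)}\oplus\mathcal O_{\mathbb P^3}(-2)^{3r-d}\to\mathcal O_{\mathbb P^3}^{\,d}\oplus\mathcal O_{\mathbb P^3}(-1)^{\max(0,3r-2d)}\to E\to0 .$$

For $r=2$ this gives the eleven of Faenzi's twelve types that contain stable bundles, with their dimensions. For $r=3$ the criterion gives the table below. The cases $5\le d\le8$ follow from it by $E\mapsto E^*(1)$, and $d=0,9$ are Ulrich up to twist.

| $d$ | $\alpha(c)^+$ | respective dimensions |
|---|---|---|
| 1 | $\omega_1,\ \omega_5,\ 2\omega_6,\ \omega_1+\omega_2,\ \omega_3+\omega_6$ | $6,4,2,2,0$ |
| 2 | $\omega_6,\ \omega_3,\ \omega_2+\omega_6$ | $4,2,0$ |
| 3 | $0,\ \omega_2$ | $4,2$ |
| 4 | $\omega_1,\ \omega_5$ | $2,0$ |

Theorems A and B are the main new results. Theorem C follows the method of Drézet and Le Potier [DLP]. Levine and Zhang [LZ], building on Rudakov, proved a criterion of this kind for stable bundles with $\chi(v,v)<0$, with no aCM requirement. Theorem C adds the aCM property and the resolution, tests only against aCM exceptional classes, and includes the cases $\chi(v,v)=0,1$.

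I do not determine which of the pairs in Theorem B are realized by bundles that are indecomposable but not stable.

## 2. Preliminaries

The *slopes* of a torsion-free sheaf are those of its Harder–Narasimhan factors. We use the following standard facts freely.

- $\operatorname{Hom}(F,G)=0$ if all slopes of $F$ exceed all slopes of $G$.
- A nonzero map $F\to G$ of stable bundles with $\mu(F)\ge\mu(G)$ is an isomorphism.
- $\operatorname{Ext}^i(F,G)^*=\operatorname{Ext}^{2-i}(G,F(-1))$.

In particular, $H^0(F)=0$ if all slopes of $F$ are negative, and $H^2(F)=0$ if all exceed $-3$. Also, for stable bundles $F,G$,
$$\chi(F,G)\le0\quad\text{if }\ 0\le\mu(F)-\mu(G)\le3\ \text{ and }\ F\not\cong G,\,G(1).\tag{1}$$

Suppose that $\chi(F(-1))=\chi(F'(-1))=0$, and let $(r,c)$, $(r',c')$ be the ranks and first Chern classes. Riemann–Roch gives $\operatorname{ch}_2(F)=d/2-r$, and hence
$$\chi(F)=d,\qquad\chi(F(1))=2d+3r,\qquad\chi(F,F')=r(d'-r')-c\cdot c'.\tag{2}$$
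The Hilbert polynomial of such an $F$ depends only on $(r,d)$.

If $F$ is aCM and $H^*(F(-1))=0$, then $F$ is 1-regular and has no sections in negative degree. So its only Betti numbers are
$$a_0=d,\qquad a_1,\qquad b_1=a_1+2d-3r,\qquad b_2=3r-d.\tag{3}$$
This applies to the basic bundles of types $-1,\dots,3$.

Every aCM bundle with Betti polynomial $B_1$ is some $U_T$, since the complementary matrix in its matrix factorization is a $3\times3$ matrix of linear forms [F, §4].

Let $M=\Omega_{\mathbb P^3}(1)|_X$, a bundle of rank 3 and slope $-1$. The Koszul complex gives exact sequences
$$0\to M\to\mathcal O^4\to\mathcal O(1)\to0,\qquad 0\to M^*(-2)\to\mathcal O(-1)^6\to M\to0.\tag{4}$$

**Lemma 1.** *The bundles $U_T$ and $M$ are stable.*

*Proof.* Both $U_T$ and $M^*$ are globally generated and have no nonzero map to $\mathcal O$. For $U_T$, such a map would split off a summand $\mathcal O$, contrary to its Betti table. So the determinant of any nonzero torsion-free quotient of either bundle is nontrivial and generated outside a finite set. It therefore has degree at least 2, with equality only for a conic class.

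This proves that $U_T$ is stable. For $M^*$, the only remaining way to destabilize is a rank 2 quotient whose determinant is a conic class. Its kernel would be some $\mathcal O(L)$. But $H^0(M^*(-L))=0$ by the dual of the first sequence in (4), since $H^0(\mathcal O(-L))=0$ and $H^1(\mathcal O(-L-H))=H^1(\mathcal O(L))^*=0$. ∎

## 3. Proof of Theorem A

### 3.1. Equivalence of (2) and (3)

The equality $(1+z)\gamma=\sum m_jB_j$ means
$$\gamma_n=m_{2n}+3m_{2n+1}+m_{2n+2}\quad\text{for all }n.\tag{5}$$
It implies $\gamma(-1)\equiv0$ and $m_{2n}\equiv\sigma_n:=\gamma_{n-1}-\gamma_{n-2}+\cdots\pmod3$. This gives the uniqueness assertion.

In terms of the multiplicities $m_j\ge0$, condition (2) says that *no two consecutive $m_j$ vanish between nonzero ones*.

Assume (2), and let $n_-<n<n_+$ with $\gamma_n\le2$. Then $m_{2n+1}=0$. There are nonzero $m_j$ with $j\le2n$ and with $j\ge2n+2$, so $m_{2n}$ and $m_{2n+2}$ are nonzero. Both therefore equal 1, which gives (3).

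Assume (3). Let $m_{2n}\in\{0,1,2\}$ be the residue of $\sigma_n$. It vanishes for $n\le n_-$ and for $n>n_+$. Define the integers $m_{2n+1}$ by (5). Then $3m_{2n+1}\ge-2$, so $m_{2n+1}\ge0$. All nonzero $m_j$ have index in $[2n_-+1,2n_++1]$. If an odd index in this interval has multiplicity zero, then (3) and (5) force its neighbours in the interval to have nonzero multiplicity. This gives (2).

### 3.2. (1) implies (2)

Let $S=\mathbb C[x_0,\dots,x_3]$, and let $\varphi:P_1\to P_0$ be the minimal presentation of $H^0_*(E)$ over $S$. By [E], there is $\psi:P_0(-3)\to P_1$ with $\varphi\psi=f$ and $\psi\varphi=f$. Since $E$ has no summand $\mathcal O(t)$, neither matrix has a nonzero constant entry.

Let $V_{2i}$ and $V_{2i-3}$ be the spans of the basis elements of degree $i$ of $P_0$ and $P_1$ respectively. Then $\beta_E=\sum\dim V_n\,z^n$. Together, $\varphi$ and $\psi$ form an endomorphism $\delta$ of $S\otimes V$ with
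$$\delta^2=f,\qquad\delta=\sum_{k\ge1}\delta_k,\qquad\delta_k:V_n\to S_k\otimes V_{n+3-2k}.$$
Conversely, any finite-dimensional graded space $V$ with such a $\delta$ defines an aCM bundle $\mathsf E(V)$, the sheafified cokernel of $S\otimes V_{\rm odd}\to S\otimes V_{\rm even}$.

**The linear part.** Comparing degrees in $\delta^2=f$ gives
$$\delta_1^2=0,\qquad\delta_1\delta_2+\delta_2\delta_1=f .$$
So $\delta_1$ is a complex whose cohomology is killed by $f$. On $\mathbb P^3$ put
$$K_n=\ker\big(\delta_1:V_n\otimes\mathcal O_{\mathbb P^3}\to V_{n+1}\otimes\mathcal O_{\mathbb P^3}(1)\big),\qquad Q_n=(V_n\otimes\mathcal O_{\mathbb P^3})/K_n .$$
There are exact sequences
$$0\to Q_n(-1)\to K_{n+1}\to\mathcal H_n\to0,$$
where $\mathcal H_n$ is an $\mathcal O_X$-module. Set
$$\gamma_n=\operatorname{rk}Q_n,\qquad m_{2n}=\deg Q_n=-\deg K_n,\qquad m_{2n+1}=\operatorname{rk}_X\mathcal H_n .$$
All these integers are nonnegative. Taking ranks gives $\beta_E=(1+z)\gamma$, and taking degrees gives (5). Hence $\beta_E=\sum m_jB_j$.

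Any two consecutive indices include an even one. So it remains to prove the following.

**Claim.** *Suppose $m_{2n}=0$, and there are nonzero $m_j$ with $j<2n$ and with $j>2n$. Then $m_{2n-1}>0$ and $m_{2n+1}>0$.*

The saturated subsheaf $K_n$ of a trivial bundle has degree zero, so its Plücker coordinates are constant. Thus $K_n=V_n'\otimes\mathcal O_{\mathbb P^3}$ for a subspace $V_n'\subset V_n$. Put
$$V'=V_{<n}\oplus V_n',\qquad V''=V/V'.$$
Both are nonzero, by the hypothesis and (5). The submodule $S\otimes V'$ is preserved by $\delta_1$. It is also preserved by each $\delta_k$ with $k\ge2$, since these lower the index. We obtain an exact sequence of nonzero aCM bundles
$$0\to E'\to E\to E''\to0,\qquad E'=\mathsf E(V'),\quad E''=\mathsf E(V'').$$
It does not split, so $\operatorname{Ext}^1(E',E''(-1))\ne0$ by Serre duality.

Define $Y_i=V'_{i-1}$, with the same $\delta$. This interchanges the two matrices of the factorization. So there is an exact sequence
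$$0\to\mathsf E(Y)(-1)\to P'\to E'\to0,$$
where $P'$ is a direct sum of line bundles $\mathcal O_X(t)$. Since $\operatorname{Ext}^1(P',E''(-1))=0$, there is a nonzero map $\mathsf E(Y)\to E''$.

Lift this map to the resolutions. We get a nonzero map $u:S\otimes Y\to S\otimes V''$ commuting with $\delta$, whose components have the form $Y_i\to S_k\otimes V''_{i-2k}$. Now $Y$ lives in indices $\le n+1$ and $V''$ in indices $\ge n$. Hence only $k=0$ occurs, and the image of $u$ is $S\otimes I$ for a nonzero subspace $I=I_n\oplus I_{n+1}\subset V''$.

The image is preserved by $\delta$, so $\delta_1:I_n\to S_1\otimes I_{n+1}$ is one matrix of a factorization of $f$. It is therefore a square matrix whose determinant is, up to a scalar, a positive power of $f$. Over the function field $\mathbb C(X)$ it is neither injective nor surjective.

Since $I$ is a quotient of $Y$, the map $\delta_1:V_{n-1}\to V_n'$ is not surjective over $\mathbb C(X)$. Thus $m_{2n-1}>0$.

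Since $I\subset V''$, the map $\delta_1:V_n''\to V_{n+1}$ is not injective over $\mathbb C(X)$. Here $Q_n=V_n''\otimes\mathcal O_{\mathbb P^3}$, and $K_{n+1}$ is a subbundle at the generic point of $X$. So $Q_n(-1)\to K_{n+1}$ is not an isomorphism at that point. Thus $m_{2n+1}>0$, and the claim is proved.

### 3.3. (2) implies (1)

We use iterated extensions, as in [F, §6] and [PT].

**Lemma 2.** *For each basic bundle $G$ of type $j$ and each $j'\in\{j,j+1,j+2\}$, there is a basic bundle $G'$ of type $j'$ with $\operatorname{Ext}^1(G',G)\ne0$.*

*Proof.* After twisting, take $G'$ from the following table. Classes with the indicated intersection numbers exist [F, Appendix].

| $G$ | $j'=j$ | $j'=j+1$ | $j'=j+2$ |
|---|---|---|---|
| $\mathcal O(T)$ | $\mathcal O(2H-T)$ | $\mathcal O(C)$, $C\cdot T=3$ | $U_{2H-T}$ |
| $\mathcal O(C)$ | $\mathcal O(C')$, $C'\cdot C=2$ | $U_T$, $T\cdot C=3$ | $\mathcal O(H-C)$ |
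| $U_T$ | $U_{2H-T}$ | $\mathcal O(L)$, $L\cdot T=2$ | $\mathcal O(H-T)$ |
| $\mathcal O(L)$ | $\mathcal O(L')$, $L'\cdot L=1$ | $\mathcal O(T-H)$, $T\cdot L=2$ | $\mathcal O(-L)$ |

For every entry but the last, formula (2) gives $\chi(G',G)\in\{-1,-3\}$. For the last, $\chi(\mathcal O(2L))=0$ and $h^0(\mathcal O(2L))=1$, so $H^1(\mathcal O(2L))\neq0$. ∎

Choose basic bundles $G_i$ of types $j_i$ with $\operatorname{Ext}^1(G_{i+1},G_i)\ne0$. Their slopes are nonincreasing. We construct $0=E_0\subset E_1\subset\dots\subset E_k=E$ with $E_i/E_{i-1}=G_i$, such that every $E_{i+1}/E_{i-1}$ is a nonsplit extension. This is possible inductively: $\operatorname{Ext}^2(G_{i+1},E_{i-1})=0$ by slopes, so
$$\operatorname{Ext}^1(G_{i+1},E_i)\to\operatorname{Ext}^1(G_{i+1},G_i)$$
is onto.

The bundle $E$ is aCM, and the horseshoe lemma resolves it by the sum of the resolutions of the $G_i$. A nonzero constant entry would require an exponent $n$ in $B_{j'}$ and an exponent $n+3$ in $B_j$, for some $j\le j'$. This is impossible, because the exponents of $B_j$ lie in $[j/2-1,j/2+1]$. Thus $\beta_E=\sum B_{j_i}$.

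Next, every map $G\to E$ from a stable bundle with $\mu(G)\ge\mu(G_1)$ lands in $E_1$. Indeed, by induction on $k$ applied to $E/E_1$, it lands in $E_2$. If the induced map $G\to G_2$ were nonzero, it would be an isomorphism and would split $E_2$.

It follows that every endomorphism of $E$ preserves $E_1$, and inductively every $E_i$. An idempotent $\epsilon$ acts on each $G_i$ by 0 or 1. The values on $G_i$ and $G_{i+1}$ agree, since $E_{i+1}/E_{i-1}$ is nonsplit. So $\epsilon$ or $1-\epsilon$ is nilpotent, hence zero. Therefore $E$ is indecomposable, and Theorem A is proved. ∎

## 4. Two lemmas on weights

Let $\Omega_j$ be the set of weights of the irreducible $E_6$-module with highest weight $\lambda_j$. This module is minuscule for even $j$ and adjoint for odd $j$. So $\Omega_j$ consists of the vectors $\alpha(G)$ for $G$ basic of type $j$, together with $0$ when $j$ is odd.

**Lemma 3.** *Suppose $c\cdot H\equiv\sum_{i=1}^k d_{j_i}\pmod3$. Then $\alpha(c)\in\Omega_{j_1}+\dots+\Omega_{j_k}$ if and only if $\alpha(c)^+\le\lambda:=\sum\lambda_{j_i}$. In that case, if $k\ge2$, all the summands can be chosen nonzero.*

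*Proof.* The congruence gives $\alpha(c)\in\lambda+\Lambda$. The set $\sum\Omega_{j_i}$ is the set of weights of a tensor product. It is Weyl invariant, and all its elements are $\le\lambda$. The tensor product contains the irreducible module of highest weight $\lambda$, whose weights are all $\nu\in\lambda+\Lambda$ with $\nu^+\le\lambda$ [Hu, §21.3]. This proves the equivalence.

Suppose one summand is $0$, and let $\nu$ be another. If $\nu=0$, replace the two by opposite roots. Otherwise choose a root $\rho$ with $\langle\nu,\rho\rangle=1$, and replace $(0,\nu)$ by $(\rho,\nu-\rho)$. The vector $\nu-\rho$ is a reflection of $\nu$. Each such step reduces the number of zero summands. ∎

**Lemma 4.** *Suppose that for every line $L$*
$$\min(0,d-r)\le c\cdot L\le\max(r,d-r).\tag{6}$$
*Then for every expression $(r,d)=\sum_i(r_{j_i},d_{j_i})$ with $-1\le j_i\le3$, we have $\alpha(c)\in\sum\Omega_{j_i}$.*

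*Proof.* Let $x_1,\dots,x_6$ be the coordinates of $\alpha(c)^+$ in the basis of simple roots. Since $x_i=\langle\alpha(c)^+,\omega_i\rangle$, we have
$$x_1=\max_L\left(\tfrac d3-c\cdot L\right)\le\tfrac d3-\min(0,d-r),\qquad x_6=\max_L\left(c\cdot L-\tfrac d3\right)\le\max(r,d-r)-\tfrac d3 .$$
Both bounds are subadditive in $(r,d)$. At $(r_j,d_j)$, the pair of bounds is $(1,1)$ for $j=-1,1,3$, it is $(\frac13,\frac23)$ for $j=2$, and it is $(\frac23,\frac13)$ for $j=0$.

The Dynkin diagram is the chain $1,3,4,5,6$ with node 2 attached to node 4. Dominance gives
$$x_1\ge x_3-x_1\ge x_4-x_3,\qquad x_6\ge x_5-x_6\ge x_4-x_5,\qquad x_2\le2x_4-x_3-x_5 .$$
Hence $\alpha(c)^+\le\ell(x_1,x_6)$, where $\ell$ is the monotone linear map
$$\ell(x,y)=\big(x,\ x+y,\ 2x,\ \tfrac32(x+y),\ 2y,\ y\big).$$
Finally,
$$\ell(1,1)=(1,2,2,3,2,1)=\omega_2,$$
$$\ell(\tfrac13,\tfrac23)\le\tfrac13(4,3,5,6,4,2)=\omega_1,\qquad\ell(\tfrac23,\tfrac13)\le\tfrac13(2,3,4,6,5,4)=\omega_6 .$$
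So $\alpha(c)^+\le\sum\lambda_{j_i}$, and Lemma 3 applies. ∎

Substituting $C=H-L$ shows that (6) is equivalent to
$$\min\{\chi(e,v),\chi(v,e)\}\le0\quad\text{for all }e=(1,L)\text{ and }e=(1,C).\tag{7}$$

## 5. Proof of Theorem B

Let $E$ be aCM. Take its Harder–Narasimhan filtration, and refine each factor whose slope is not in $3\mathbb Z$ into stable torsion-free factors. Call the result $0=E_0\subset\dots\subset E_k=E$. Its factors $F_i$ have slopes $\mu_1\ge\dots\ge\mu_k$.

We do not claim that the $F_i$ are aCM. We replace each of them by a direct sum of basic bundles and line bundles $\mathcal O(t)$, and then adjust these sums to match the Betti table of $E$.

### 5.1. The factors

By twisting $E$, the next lemma applies to every factor.

**Lemma 5.** *Let $F=F_i$ have slope in $[0,3)$. Then $F$ is locally free and $H^1(F(-1))=0$. Moreover:*

*(a) If $\mu(F)>0$, then $H^*(F(-1))=0$. Also $F$ satisfies (6), unless it is some $\mathcal O(L)$ or $\mathcal O(C)$.*

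*(b) If $\mu(F)=0$, then $H^1(F)=0$, and there is an exact sequence $0\to\mathcal O^s\to F\to F'\to0$. Here $F'$ is zero or torsion-free semistable of slope $0$, it has $H^*(F')=0$, and it satisfies (6).*

*Proof.* We have $H^1(E_i(t))=0$ whenever all slopes of $(E/E_i)(t)$ are negative. We have $H^2(E_{i-1}(t))=0$ whenever all slopes of $E_{i-1}(t)$ exceed $-3$. When both hold, $H^1(F(t))=0$. They hold for $t=-1$ in case (a). They hold for $t=-1,0$ in case (b), because $F$ is then a full Harder–Narasimhan factor.

Since $H^0(F^{**}(-1))=0$, the sections of the finite length sheaf $(F^{**}/F)(-1)$ inject into $H^1(F(-1))=0$. So $F$ is locally free.

In case (a), $H^0(F(-1))$ and $H^2(F(-1))$ vanish by slopes. Condition (7) follows from (1) and (2).

In case (b), a maximal generically independent set of sections gives $\mathcal O^s\subset F$. Its saturation is a bundle of degree $\le0$, so it equals $\mathcal O^s$. Thus $\mathcal O^s$ is saturated and contains all sections of $F$. The quotient $F'$ is zero or semistable of slope 0, and $H^*(F')=0$. Hence $\chi(F'(-1))=\chi(F')=0$. By slopes, $\operatorname{Hom}$ and $\operatorname{Ext}^2$ from $\mathcal O(L)$ or $\mathcal O(C)$ to $F'$ vanish. This gives (7). ∎

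A *model* of a sheaf $F$ is a direct sum $N$ of basic bundles and line bundles $\mathcal O(t)$ such that:

- $N$ has the same Hilbert polynomial as $F$;
- $\alpha(F)\in\sum\Omega_j$, where $j$ runs over the types of the basic summands of $N$, with multiplicity.

We do not yet require $c_1(N)=c_1(F)$.

Each factor has a *minimal model*, defined as follows. In case (a), write $(r,d)$ as a nonnegative integer combination of two consecutive vectors among
$$(1,3),\ (1,2),\ (2,3),\ (1,1),\ (1,0).$$
This is possible because consecutive vectors form bases of $\mathbb Z^2$. Take basic bundles of the corresponding types. Their sum has $a_1=\max(0,3r-2d)$. In case (b), take $\mathcal O^s$ together with $r-s$ basic bundles of type 3.

These are models by Lemmas 4 and 5, or trivially when $F$ is $\mathcal O(L)$ or $\mathcal O(C)$. For other slopes we twist. Let $N_i$ be the minimal model of $F_i$.

### 5.2. Factors of slope between 1 and 2

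**Lemma 6.** *Let $F$ be a stable bundle with $1\le\mu(F)\le2$ and $H^*(F(-1))=0$.*

*(a) $F$ is aCM unless $F\cong M^*$ or $F\cong M(1)$.*

*(b) We have $h^1(F\otimes M)\ge\max(0,3r-2d)$. For each integer $a$ between these two numbers, $F$ has a model made of basic bundles of types $-1,\dots,3$ with $a_1=a$.*

*Proof.* (a) By (4),
$$H^1(F)\cong H^2(F\otimes M(-1))=\operatorname{Hom}(F,M^*)^*.$$
This vanishes unless $F\cong M^*$. When it vanishes, $F$ is 1-regular, so $H^1(F(t))=0$ for $t\ge0$. The bundle $F^*(1)$ satisfies the same hypotheses. By duality, $H^1(F(t))=0$ for $t\le-2$ unless $F\cong M(1)$.

(b) Put $\bar a=h^1(F\otimes M)$ and $\bar b=h^0(F\otimes M)$. Since $H^2(F\otimes M)=0$, formulas (2) and (4) give $\bar b=\bar a+2d-3r$. This proves the inequality. If $a=\max(0,3r-2d)$, use the minimal model.

Otherwise put $b=a+2d-3r$, so that $0<a\le\bar a$ and $0<b\le\bar b$. We claim that $d-\bar b\ge2$. There are three cases.

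- If $F$ is aCM, then $a_1(F)=\bar a$ by (4). So (3) gives
$$\beta_F=(1+z)\big(\bar bz^{-1}+(d-\bar b)+\bar az\big).$$
Since $F$ is indecomposable, Theorem A gives $d-\bar b\ge2$.
- If $F=M^*$, then $d=3$ and $\bar b=1$.
- If $F=M(1)$, then $d=6$. The second sequence in (4) gives $\bar a\le\dim\operatorname{Hom}(F,M(1))=1$, so $\bar b\le4$.

Let $p,p'\in\{0,1,2\}$ be the residues of $b,a$ modulo 3, and set
$$(m_{-1},m_0,m_1,m_2,m_3)=\Big(\frac{b-p}3,\ p,\ \frac{d-b-p-p'}3,\ p',\ \frac{a-p'}3\Big).$$
These are integers, and they are nonnegative because $d-b\ge2$. A sum of basic bundles with these multiplicities has $(a_0,a_1,b_1,b_2)=(d,a,b,3r-d)$. So it has rank $r$ and degree $d$.

Since $\bar a,\bar b>0$, the bundle $F$ is neither $\mathcal O(L)$ nor $\mathcal O(C)$. Hence it satisfies (6), by (1) and (7). By Lemma 4, the sum is a model of $F$. ∎

### 5.3. Matching the Betti table

Write $E_{\ge x}$ and $E_{>x}$ for the steps of the filtration made of the factors of slope $\ge x$ and $>x$.

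**The Hilbert function.** We have $H^0(E)=H^0(E_{\ge0})$ and $H^1(E_{\ge0})=H^2(E_{\ge0})=0$. Hence $h^0(E)=\sum_{\mu_i\ge0}\chi(F_i)$. By construction, $h^0(N_i)$ equals $\chi(F_i)$ if $\mu_i\ge0$ and equals $0$ otherwise. Applying this to all twists gives
$$h^0(E(t))=\sum_ih^0(N_i(t))\quad\text{for all }t.\tag{8}$$
So $E$ and $\bigoplus N_i$ have the same differences $a_n-b_n$. It remains to match the numbers $a_n$.

**Bounds on $a_1$.** By (4), $a_1(E)=h^1(E\otimes M)$. We prove that
$$\sum_ia_1(N_i)\ \le\ a_1(E)\ \le\ \sum_{\mu_i\notin[1,2]}a_1(N_i)+\sum_{\mu_i\in[1,2]}h^1(F_i\otimes M).\tag{9}$$

If $\mu_i\ge3/2$, then $a_1(N_i)=0$. If $\mu_i<3/2$, then $N_i$ has no generators of negative degree and no relations of degree $\le1$. In that case $a_1(N_i)=h^0(N_i(1))-4h^0(N_i)$.

Let $x\in\{1,3/2\}$ and $D=E/E_{\ge x}$. For $t=0,1$ we have $H^2(E_{\ge x}(t))=0$. Hence $H^1(D(t))=0$, and by (8)
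$$h^0(D(t))=h^0(E(t))-\chi(E_{\ge x}(t))=\sum_{\mu_i<x}h^0(N_i(t)).$$
Tensoring the first sequence in (4) with $D$ now gives
$$h^1(D\otimes M)-h^0(D\otimes M)=\sum_{\mu_i<x}a_1(N_i).\tag{10}$$

Take $x=3/2$. Since $H^2(E_{\ge x}\otimes M)=\operatorname{Hom}(E_{\ge x},M^*(-1))^*=0$, we have $a_1(E)\ge h^1(D\otimes M)$. With (10), this is the lower bound in (9).

Take $x=1$. Then $H^0(D\otimes M)=\operatorname{Hom}(M^*,D)=0$, so (10) computes $h^1(D\otimes M)$ exactly. Moreover $H^1(E_{>2}(-1))=0$, because $(E/E_{>2})(-1)$ has negative slopes. So the second sequence in (4) gives
$$H^1(E_{>2}\otimes M)\subset H^2(E_{>2}\otimes M^*(-2))=\operatorname{Hom}(E_{>2},M(1))^*=0 .$$
The upper bound in (9) follows from the subadditivity of $h^1$ along the filtration.

**Adjusting the models.** By (9) and Lemma 6(b), we can change the models of the factors with slope in $[1,2]$ so that the total $a_1$ equals $a_1(E)$. By (3), this changes only $a_1$ and $b_1$, and it changes them by the same amount.

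Do the same for every twist of $E$. Different twists involve disjoint sets of factors and different Betti numbers. We obtain a model $N$ of $E$ with $\beta_N=\beta_E$.

### 5.4. Matching the Chern classes

By Lemma 3, we can choose the basic summands of $N$, keeping their types, so that $\alpha(N)=\alpha(E)$. The only possible exception is when $N$ has exactly one basic summand and $\alpha(E)=0$.

In that case all factors but one are of the form $\mathcal O(t)^s$. Twist so that the remaining factor $F$ has slope in $[0,3)$. Since $\alpha(F)=0$, its degree is divisible by 3.

Suppose $\mu(F)>0$. Then the basic summand has type 1, and $F$ is aCM by Lemma 6(a). There are no nonsplit extensions in either direction between an aCM bundle and $\mathcal O(t)$, so $E=\bigoplus F_i$. Hence $\beta_F=B_1$ and $F$ is some $U_T$. This contradicts $\alpha(F)=0$.

So $\mu(F)=0$. The sheaf $F'$ of Lemma 5(b) has rank 1, $c_1=0$ and $\chi=0$, so it is the ideal sheaf of a point. Then $H^1(F'(-1))\ne0$, so $F\neq F'$ and $s\ge1$. Thus $N$ has a summand $\mathcal O\oplus\mathcal O(T-H)$. Replace it by $\mathcal O(L)\oplus\mathcal O(-L)$, which has the same Betti polynomial $(1+z)^3$ and has $\alpha=0$.

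In all cases we now have $\beta_N=\beta_E$ and $\alpha(N)=\alpha(E)$. The Hilbert polynomials agree, so the ranks, $c_1$ and $c_2$ agree. This proves the first assertion of Theorem B. The explicit form follows from it by Lemma 3. ∎

## 6. Proof of Theorem C

Call a bundle $F$ *admissible* if it is stable, has slope in $[0,3]$, and satisfies $H^*(F(-1))=0$. By (2), it then has $c_2=r+(c^2-d)/2$. Since $\operatorname{Ext}^2(F,F)=0$, the moduli space is smooth at $F$ of dimension $1-\chi(v,v)$.

We use two published results.

- Walter [W, Theorem 1]: on a birationally ruled surface with fibre class $C$, polarized by $H$ with $H\cdot(K+C)<0$, each nonempty moduli space of Gieseker semistable sheaves of rank $\ge2$ is irreducible. On $X$ we have $H\cdot(K_X+C)=-1$.
- Casanellas–Hartshorne [CH2, Theorem 2.9]: an Ulrich bundle is semistable, and any saturated subsheaf of the same slope is an Ulrich bundle, as is the quotient. Here $G$ is Ulrich if and only if $H^*(G(-1))=H^*(G(-2))=0$.

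We prove by induction on $r\ge2$ that the following are equivalent:

- (i) there is a stable aCM bundle of class $v$;
- (ii) there is an admissible bundle of class $v$;
- (iii) $v$ satisfies the numerical conditions of Theorem C.

In rank 1, Riemann–Roch shows that $\mathcal O(c)$ is admissible exactly when $(1,c)\in\mathfrak E$. Together with the induction hypothesis, this lets us assume the following. *In ranks below $r$, the set $\mathfrak E$ consists exactly of the classes $e$ of admissible bundles with $\chi(e,e)=1$.*

**(i) implies (ii).** For a stable bundle of rank $\ge2$ and slope in $[0,3]$, both $H^0(F(-1))$ and $H^2(F(-1))$ vanish.

**(ii) implies (iii).** We have $\chi(v,v)=1-\dim\operatorname{Ext}^1(F,F)\le1$, and $(*)$ follows from (1).

Suppose $\chi(v,v)=0$ and $v=mv_0$, with $v_0$ primitive and $m\ge2$. A rank 1 class has odd self-pairing, so $v_0$ has rank $\ge2$. It satisfies (iii). By induction, stable bundles of class $v_0$ exist and vary in a one-dimensional family. Direct sums of $m$ of them give an $m$-dimensional subset of the Gieseker moduli space for $v$. But that space is irreducible of dimension 1, a contradiction.

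**(iii) implies (i).** We deform a direct sum of basic bundles.

*Step 1: a complete family.* Condition $(*)$ contains (7). By Lemmas 3 and 4, there is a direct sum $N$ of class $v$ made of basic bundles of at most two consecutive types among $-1,\dots,3$. The only exception is $v=(2,H)$, where we take $N=\mathcal O(L)\oplus\mathcal O(H-L)$. In all cases the slopes of $N$ lie in an interval $J\subset[0,3]$ of length 1. Hence $\operatorname{Ext}^2(N,N)=0$.

So $N$ belongs to a family of bundles over a smooth irreducible variety $Z$, with surjective Kodaira–Spencer map at every point. One can take for $Z$ an open subset of a Quot scheme. After shrinking $Z$, every member $E$ is aCM, has $H^*(E(-1))=0$, and has all its slopes in $J$.

Let $E$ be a very general member. We claim that every saturated subsheaf $E'\subset E$, such that $E'$ and $E''=E/E'$ have all their slopes in $J$, satisfies
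$$\chi(E',E'')\ge0.\tag{11}$$
Apply generic smoothness to the countably many relative Quot schemes over $Z$. It shows that the tangent space at $[E\to E'']$ surjects onto the tangent space of $Z$. By the tangent sequence of the relative Quot scheme [HL, Proposition 2.2.7], the natural map
$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(E',E'')$$
is therefore zero. This map is also onto, since $\operatorname{Ext}^2(E,E')=\operatorname{Ext}^2(E'',E'')=0$ by slopes. So $\operatorname{Ext}^1(E',E'')=0$, which proves (11).

*Step 2: admissible factors.* Filter $E$ as in §5. The factors with slope in $(0,3)$ are admissible by Lemma 5.

A factor of slope 0 or 3 has the form $G$ or $G(1)$, with $G$ of slope 0. By Lemma 5 and slopes, the only cohomology groups of $G$ and $G(-1)$ that can be nonzero are $H^0(G)$ and $H^2(G(-1))$. These have equal dimension, since $\chi(G)=\chi(G(-1))$. One of them vanishes, because either $G$ is a quotient of $E$ or $G(1)$ is a subsheaf of $E$. So $G(1)$ is Ulrich, and it is filtered by stable Ulrich bundles.

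Thus $E$ has a filtration with admissible factors $F_1,\dots,F_k$, of nonincreasing slopes in $J$. Let $v_1,\dots,v_k$ be their classes.

*Step 3: there is only one factor.* Suppose $k\ge2$. Since $\chi(v,v')-\chi(v',v)=rd'-r'd$, the minimum in $(*)$ is attained by putting the class of larger slope first.

If $v_1\in\mathfrak E$, then (11) gives $\chi(v_1,v)=1+\chi(v_1,v-v_1)>0$, contrary to $(*)$. In the same way $v_k\notin\mathfrak E$. So $\chi(v_1,v_1)\le0$ and $\chi(v_k,v_k)\le0$. With (1), this gives $\chi(v_1,v_j)\le0$ for all $j$. Then (11) forces
$$\chi(v_1,v_j)=0\quad\text{for all }j\ge2.$$

For any two classes $v'=(r',c')$ and $v''=(r'',c'')$, put $w=\mu(v')-\mu(v'')$. Direct expansion gives
$$\frac{\chi(v',v'')}{r'r''}=\frac{\chi(v',v')}{2r'^2}+\frac{\chi(v'',v'')}{2r''^2}-\frac12\left|\frac{\alpha(c')}{r'}-\frac{\alpha(c'')}{r''}\right|^2-\frac{w(3-w)}6.\tag{12}$$
Apply this to $(v_1,v_k)$, where $0\le w\le1$. It shows that $w=0$ and $\chi(v_1,v_1)=0$. So all the factors have the same slope, and $\chi(v_1,v)=0$.

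For each $j$ we have $\chi(v_j,v)\le0$. This follows from $(*)$ if $v_j\in\mathfrak E$, and from (1) together with $\chi(v_j,v_j)\le0$ otherwise. Summing over $j$ gives $\chi(v,v)\le0$.

Now (12) applied to $(v_1,v)$ shows that $\chi(v,v)=0$ and that $v$ is proportional to $v_1$. Since $v_1$ has smaller rank, $v$ is not primitive, contrary to (iii). Hence $k=1$, and $E$ is a stable aCM bundle.

**Moduli and resolution.** The stable aCM bundles of class $v$ form an open subset of an irreducible moduli space. This subset is smooth of dimension $1-\chi(v,v)=c^2-rd+r^2+1$.

If $v\ne(2,H)$, semicontinuity in the family of Step 1 gives
$$a_1(E)=h^1(E\otimes M)\le a_1(N)=\max(0,3r-2d)$$
for general $E$. By (3), equality holds, and the resolution is the one stated. ∎
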